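\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Range and universality of the nucleon's partonic periphery to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how the nucleon's parton densities fall off with the transverse distance $b$ at fixed momentum fraction $x$. We work to all orders in a theory of pions, nucleons and heavier hadrons with arbitrary local couplings. We prove that no graph has an exponential decay constant smaller than
$\kappa(x)=2[M_\pi^2\max(x,1-x)+M_N^2\min(x,1-x)^2]^{1/2}/(1-x)$,
and that this bound is attained for every $0<x<1$. We also prove that higher orders enter the leading tail only through the physical $\pi NN$ coupling and the on--shell generalized parton distributions (GPDs) of the pion ($x<1/2$) or the nucleon ($x>1/2$). All other contributions are exponentially smaller, with a gap independent of the order. It follows that (a) the ``pion cloud'' convolution, so far established at one loop in the chiral region, gives the exact leading singularity for all $x<1/2$; (b) the ratio $\bar d/\bar u$ tends to 5 at large $b$ if valence quarks dominate the pion's large--momentum partons; (c) a $t$--channel state of mass $m$ is absent from the spectral function wherever $\kappa(x)>m$, so that the $\rho$ decouples above $x\approx0.27$.
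\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Parton densities are measured in short--distance processes, but their spatial extent is decided by the hadron spectrum. In the impact parameter representation \cite{Burkardt} a parton is labeled by its momentum fraction, $x$, and its transverse distance from the center of momentum, $b$. It can be found far from the center only if some hadron has carried it there. The large--$b$ behavior is thus one of the few features of partonic structure that one may hope to derive from hadron masses and on--shell couplings.

The obvious carrier is the pion \cite{Sullivan}. Strikman and Weiss calculated the one--loop distribution of pions in impact parameter space and found an exponential tail whose range depends on the pion momentum fraction \cite{SW04}. In Ref.~\cite{SW09} they identified a chiral component of the parton densities at $x\lesssim M_\pi/M_N$ and $b\sim1/M_\pi$, given by the convolution of this distribution with the parton densities in the pion. They supported its universality by showing numerically that the one--loop result becomes insensitive to the $\pi N$ form factors at large $b$.

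This picture has since been formulated with chiral light--front wave functions \cite{GW}, with light--ray operators in chiral perturbation theory \cite{MV}, and in nonlocal effective theory \cite{He}. All these calculations are at one loop. Leading chiral logarithms have been resummed for the pion at very small $x$ \cite{KP,KPV}, and dispersive methods include rescattering in the $x$--integrated densities \cite{disp}. For form factors the thresholds are known to all orders \cite{Nambu,Symanzik}. They give the decay constant $2M_\pi$ and carry no information on its dependence on $x$. To our knowledge neither the range at fixed $x$ nor the dominance of the one--pion mechanism has been established beyond one loop.

The question cannot be settled by counting masses in the $t$--channel. The one--loop decay constant grows with $x$ and exceeds $4M_\pi$ at $x\approx0.2$, where three-- and four--pion channels are already open. Several pions could share the momentum $x$ and fuse in the periphery, or the parton could be passed along a chain of hadrons. If any such process had a longer range, it would dominate at large $b$ however small its coupling.

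In this article we solve the problem to all orders and for all $0<x<1$. Our first result is that the $t$--channel cut of every graph starts at or above $\kappa^2(x)$, where
\begin{align}
\kappa(x)&=2\lambda(x),\qquad \lambda=\min(\lambda_\pi,\lambda_N),\label{kappa}\\
\lambda_\pi^2(x)&=\frac{M_\pi^2}{\bar x}+\frac{x^2M_N^2}{\bar x^2},\qquad
\lambda_N^2(x)=M_N^2+\frac{xM_\pi^2}{\bar x^2},\nonumber
\end{align}
and $\bar x\equiv1-x$. Both $\lambda_\pi$ and $\lambda_N$ increase with $x$, and $\lambda_\pi$ is the smaller one for $x<1/2$. Our second result is that in a finite interval above this threshold the sum of all graphs has the spectral function of the $\pi N$ triangles with on--shell vertices. The functions $\lambda_\pi$ and $\lambda_N$ themselves are known from one--loop graphs \cite{SW04,MV}. What is new is that nothing else competes with them.

We proceed as follows. In Sec.~\ref{sec:graphs} we represent a general graph as an electrical network and identify its intermediate states. In Sec.~\ref{sec:range} we prove an inequality for these states and obtain the range. In Sec.~\ref{sec:univ} we prove the universality of the leading tail. In Sec.~\ref{sec:sea} we derive the asymptotic densities and their flavor composition. Section~\ref{sec:summary} gives a summary. The appendices contain bounds on vertex graphs and the one--loop spectral function.

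Our method builds on the majorization of Feynman graphs \cite{Nambu,Symanzik}, its electrical interpretation \cite{Mathews}, and the parametric representation of GPDs \cite{Radyushkin}. The central estimate is modeled on Agmon's bounds for bound--state wave functions \cite{Agmon}. The ingredient we add is a trial flow that takes into account the momentum passing through the operator.

As in those studies of Feynman graphs, our proofs hold order by order. Applying them to QCD requires the usual hypothesis that summing the hadronic graphs produces no further singularities on the physical sheet. We do not prove this hypothesis. In particular, we do not control resummations of terms concentrated at $x=0$, of the kind discussed in Ref.~\cite{KP}.

\section{Partonic structure and hadronic graphs}
\label{sec:graphs}

\subsection{Definitions and assumptions}

Let $H_f(x,t)$ be the zero--skewness GPD of partons of type $f=q,\bar q,g$, with $x>0$. The density $f(x,b)$ is its Fourier transform in $\Delta_\perp$, where $t=-\Delta_\perp^2$. The nucleon momenta are $p_{1,2}=P\mp\Delta/2$, so that $P\cdot\Delta=0$ and $P^2=M_N^2-t/4$. The light--like vector $n$ satisfies $n\cdot P=1$ and $n\cdot\Delta=0$. We consider all Lorentz--covariant graphs with the following properties.
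\begin{itemize}
\item[(a)] Self--energies are summed into K\"all\'en--Lehmann propagators. Each line is then a pion or a nucleon with its physical mass, or a \emph{heavy} line. Heavy lines have mass at least $M_N+M_\pi$ if they carry baryon number, and at least $2M_\pi$ otherwise. They include strange hadrons, resonances and continua.
\item[(b)] The interaction vertices are arbitrary polynomials in the momenta and conserve baryon number and isospin.
\item[(c)] The QCD light--ray operator with end points $\pm\omega n/2$ is represented by a superposition of products of hadron fields and their derivatives, placed at points $\beta_j\omega n$ with $|\beta_j|\le1/2$. Any number of fields is allowed.
\end{itemize}
Property (c) says that a parton cannot carry more momentum than the hadrons containing it. It holds for the operators of Refs.~\cite{SW04,MV,KP}. We assume no power counting. Spin affects only the numerators, so the thresholds derived below apply to all twist--2 GPDs at zero skewness.

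\subsection{Parametric representation}

Denote by 1, 2 and $O$ the vertices at which the two nucleons and the operator are attached. Give line $l$ a Schwinger parameter $\alpha_l$ and regard it as a resistance. The Gaussian loop integrals are stationary at momenta $k_l=y_lP+d_l\Delta$ which obey Kirchhoff's laws \cite{Mathews}. Here $y_l$ is the current when one unit enters at 1 and leaves at 2. Likewise, $d_l$ is the current when one unit enters at $O$ and half a unit leaves at each of 1 and 2.

Since $n^2=0$, the phase factor of the operator is simply evaluated at the stationary point. A graph is therefore a finite sum of terms
\begin{equation}
\int d\alpha\,d\beta\;\mathcal N(\alpha,\beta;t,\partial_x)\,\delta(x-|X|)\,e^{-V},
\label{param}
\end{equation}
where $\mathcal N$ is polynomial in $t$ and $\partial_x$, and
\begin{align}
V&=\textstyle\sum_l\alpha_l(m_l^2-k_l^2)=V_0-tC,\label{V}\\
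V_0&=\textstyle\sum_l\alpha_lm_l^2-M_N^2R,\qquad R=\sum_l\alpha_ly_l^2,\nonumber\\
C&=\textstyle\sum_l\alpha_ld_l^2-R/4.\nonumber
\end{align}
In the delta function $X=\sum_j\beta_jy_j$, where $y_j$ are the signed currents flowing into $O$. They add up to zero, so
\begin{equation}
x\;\le\;\tfrac12\textstyle\sum_j|y_j|\;\equiv\;Y,
\label{xY}
\end{equation}
where $Y$ is the current passing through the operator.

Only one--particle irreducible graphs are needed. A line whose removal disconnects the graph belongs to a tadpole or an external--leg correction, or else it separates $O$ from both nucleons and forces $Y=0$. Ultraviolet divergences are regulated dimensionally, and the counterterm graphs are again of the above type. The inequalities below are uniform in $\alpha$ and independent of the dimension, so they survive renormalization.

\subsection{Intermediate states}

Orient the lines so that $y_l\ge0$. Let $u$ be the potential of the current $y$, increasing from $u=0$ at vertex 1 to $u=R$ at vertex 2. A line with $y_l>0$ spans an interval of $u$ of length $\alpha_ly_l$. The lines crossing a given level $u$ form a \emph{cut}, on which $\sum y_l=1$. For any quantity $F_l$,
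\begin{equation}
\sum_l\alpha_lF_l=\int_0^R\!du\sum_{\rm cut}\frac{F_l}{y_l}+\sum_{y_l=0}\alpha_lF_l .
\label{level}
\end{equation}
Thus $u$ plays the role of light--front time and the cuts are the intermediate states. In particular,
\begin{equation}
V_0=\int\!du\,E+\sum_{y_l=0}\alpha_lm_l^2,\quad
E\equiv\sum_{\rm cut}\frac{m_l^2}{y_l}-M_N^2 .
\label{V0}
\end{equation}
Every cut has at least two lines, and at least one of them carries baryon number. By the Schwarz inequality $\sum m_l^2/y_l\ge(\sum m_l)^2\ge(M_N+M_\pi)^2$. Hence
\begin{equation}
E\ge\mu^2\sum_{\rm cut}\frac1{y_l},\quad
\mu^2\equiv M_\pi^2\left[1-\frac{M_N^2}{(M_N+M_\pi)^2}\right],
\label{mu}
\end{equation}
and $V_0\ge\mu^2\sum_l\alpha_l>0$.

To bound $C$ we use Thomson's principle: the Kirchhoff current $d$ minimizes $\sum\alpha_ld_l'^2$ among all flows $d'$ with the same sources. Any such flow has net flux $-1/2$ through the cuts below the level $u_O$ of the operator, and $+1/2$ above it. Put $r_l=d_l'+y_l/2$ below $u_O$ and $r_l=d_l'-y_l/2$ above. Then Eq.~(\ref{level}) gives
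\begin{equation}
0\le C\le\|r\|^2\equiv\int\!du\sum_{\rm cut}\frac{r_l^2}{y_l}+\sum_{y_l=0}\alpha_lr_l^2 .
\label{thomson}
\end{equation}
The lower bound holds because $C=\|r\|^2$ for $d'=d$.

We now construct a trial flow that depends on $x$. The current $y$ has no directed cycles, so it is a positive superposition of directed paths from 1 to 2. Keep the paths through $O$ and multiply their weights by $x/Y\le1$. This gives a flow $w_l=\phi_ly_l$ with
\begin{equation}
0\le\phi_l\le1,\qquad\textstyle\sum_{\rm cut}\phi_ly_l=x .
\label{phi}
\end{equation}
Each line with $w_l>0$ lies entirely below or entirely above $u_O$. The flow $d^0_l=\mp w_l/(2x)$, with the upper sign below $u_O$, therefore has the required sources. For this flow $r_l=\mp\rho_l/2$, where $\rho_l\equiv w_l/x-y_l$. We obtain
\begin{equation}
C\le\frac14\int\!du\,G,\quad
G\equiv\sum_{\rm cut}\frac{\rho_l^2}{y_l}=\frac1{x^2}\sum_{\rm cut}y_l(\phi_l-x)^2 .
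\label{G}
\end{equation}
Since $\phi_l^2\le\phi_l$, one always has $G\le\bar x/x$.

\section{Range of the parton densities}
\label{sec:range}

\subsection{Inequality for intermediate states}

Equations~(\ref{V0}) and (\ref{G}) reduce the problem to comparing $E$ and $G$ in a single state. We show that, for any number of lines and any $\phi_l$ obeying Eq.~(\ref{phi}),
\begin{equation}
E\;\ge\;\lambda^2(x)\,G .
\label{key}
\end{equation}

Let $x\le1/2$ and write $v=x^2G=\sum y_l\phi_l^2-x^2$. Let $1-\eta$ be the largest fraction in the cut, and $y_{\min}$ the smallest of the others. All masses are at least $M_\pi$ and one is at least $M_N$. The sum in $E$ is smallest when the latter is assigned to the largest fraction, so
\begin{equation}
E\;\ge\;M_N^2\,\frac{\eta}{1-\eta}+\frac{M_\pi^2}{y_{\min}} .
\label{Elow}
\end{equation}

We bound $v$ in two ways. First, let $W\in[0,\eta]$ be the sum of $\phi_ly_l$ over all lines except the largest. Then
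\[
v\le W+\frac{(x-W)^2}{1-\eta}-x^2 .
\]
The right--hand side is convex in $W$. At the end points it equals $x^2\eta/(1-\eta)$ and $\bar x^2\eta/(1-\eta)$. Since $x\le\bar x$,
\begin{equation}
v\le\bar x^2\,\eta/(1-\eta).
\label{v1}
\end{equation}
Second,
\begin{equation}
v\le x^2\bar x/y_{\min}.
\label{v2}
\end{equation}
For $y_{\min}\le x$ this follows from $v\le x\bar x$. For $y_{\min}>x$ we use $\sum y_l\phi_l^2=\sum w_l^2/y_l\le x^2/y_{\min}$, which gives $v\le x^2(1-y_{\min})/y_{\min}$ and again Eq.~(\ref{v2}).

Substituting Eqs.~(\ref{v1}) and (\ref{v2}) in Eq.~(\ref{Elow}),
\[
E\ge v\left[\frac{M_N^2}{\bar x^2}+\frac{M_\pi^2}{x^2\bar x}\right]=\lambda_\pi^2G .
\]
For $x\ge1/2$ we replace $\phi_l$ by $1-\phi_l$. This exchanges $x$ and $\bar x$ without changing $v$, and gives $E\ge\lambda_N^2G$. Equation~(\ref{key}) is proved.

We call a cut \emph{excited} unless it consists of exactly one pion and one nucleon. An excited cut has a third line or a heavy line. Either adds at least $M_\pi^2$ to the right--hand side of Eq.~(\ref{Elow}). Using $G\le\bar x/x$ we get, for excited cuts,
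\begin{equation}
E\ge\lambda_1^2G,\qquad\lambda_1^2\equiv\lambda^2+M_\pi^2x/\bar x .
\label{excited}
\end{equation}

\subsection{Threshold at fixed $x$}

Equations~(\ref{V0}), (\ref{G}) and (\ref{key}) imply that, on the support of the integrand of every graph,
\begin{equation}
0\le C\le V_0/\kappa^2(x).
\label{main}
\end{equation}
Integration over the common scale of the $\alpha_l$ turns $e^{-V}$ into a power of $V_0-tC$, which cannot vanish unless $t$ is real and $t\ge\kappa^2(x)$. Each graph is thus analytic and polynomially bounded in the plane cut along this ray, and obeys a dispersion relation with finitely many subtractions. The subtraction terms contribute only at $b=0$. For $b>0$,
\begin{equation}
f(x,b)=\int_{\kappa^2(x)}^\infty\frac{dt}{2\pi^2}\,K_0(\sqrt t\,b)\,{\rm Im}\,H_f(x,t+i0),
\label{spectral}
\end{equation}
and $f(x,b)=O(e^{-\tilde\kappa b})$ for every $\tilde\kappa<\kappa(x)$. These are statements about distributions in $x$. After smearing with a test function supported in $x\ge x_0$ they hold with $\kappa(x_0)$.

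The bound cannot be improved. Consider the one--loop triangle with the operator on hadron $h=\pi$ or $N$ and the other hadron as spectator. Write the Schwinger parameters of the spectator and the two active lines as $Ay$, $A\bar y\xi$ and $A\bar y\bar\xi$, with $\bar y=1-y$ and $\bar\xi=1-\xi$. Then $y$ is the current in the active lines, and
\begin{equation}
V_\triangle=A\,\bar y^2\left[\lambda_h^2(y)-t\,\xi\bar\xi\,\right].
\label{triangle}
\end{equation}
This vanishes at $t=4\lambda_h^2(x)$ for $\xi=1/2$ and $y=x$.

\begin{table}
\caption{Decay constant and range from Eq.~(\ref{kappa}), for $M_\pi=0.140$ GeV and $M_N=0.939$ GeV.}
\label{tab}
\begin{tabular}{lccccccc}
\hline
$x$&0.01&0.1&0.2&0.3&0.5&0.7&0.9\\
\hline
$\kappa$ (GeV)&0.28&0.36&0.56&0.87&1.92&2.03&3.25\\
$1/\kappa$ (fm)&0.70&0.55&0.35&0.23&0.10&0.10&0.06\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} gives some values. Three consequences deserve mention.
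\begin{itemize}
\item[(a)] For $x<1/2$ no multi--hadron process reaches farther than a single pion, even where $\kappa$ is far above the multi--pion thresholds.
\item[(b)] For $x>1/2$ the longest range belongs to partons in a nucleon that recoils against a peripheral pion. At $x=0.7$ the decay constant is 2.0 GeV, whereas the pion formula would give 4.4 GeV. For $x\to1$ one has $\kappa\simeq2M_\pi/\bar x$.
\item[(c)] A $t$--channel state of mass $m$ does not contribute to the spectral function where $\kappa(x)>m$. This means $x>0.27$ for the $\rho$ and $x>0.33$ for $m=1$ GeV. A pole or dipole form with an $x$--independent mass is therefore incompatible with the analytic structure at large $x$.
\end{itemize}

\subsection{Multi--pion exchange}
\label{subsec:multi}

In the chiral region one can give a stronger bound for multi--pion exchange. Let $B$ be a simple path from 1 to 2 made of lines carrying baryon number. Suppose that at least $j$ lines must be cut to separate $O$ from $B$, with $jM_\pi\le2M_N$.

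Orient the lines of $B$ along the path. The potential drop is $\sum_B\alpha_ly_l=R$, which allows us to write
\[
-R=\sum_{l\notin B}\alpha_ly_l^2+\sum_{l\in B}\alpha_l\left[(1-y_l)^2-1\right].
\]
For $0<t\le4M_N^2$ and any trial flow it follows that
\[
V\ge\sum_{l\notin B}\alpha_l(m_l^2+P^2y_l^2-td_l'^2)+t\sum_{l\in B}\alpha_l(\tfrac14-d_l'^2).
\]
Send a unit flow from $O$ to $B$, and distribute it along $B$ so that one half reaches each end. Then $|d_l'|\le1/2$ on $B$, and the second sum is non--negative. By the max--flow min--cut theorem \cite{FF} the first sum can be made non--negative term by term, provided every set of lines separating $O$ from $B$ has $\sum(m_l^2+P^2y_l^2)^{1/2}\ge\sqrt t$.

Such a set has at least $j$ lines and carries $\sum|y_l|\ge2Y\ge2x$. By the triangle inequality the sum is at least $(j^2M_\pi^2+4P^2x^2)^{1/2}$. The cut of the graph therefore starts at or above
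\begin{equation}
t_j(x)=\frac{j^2M_\pi^2+4x^2M_N^2}{1+x^2}.
\label{tj}
\end{equation}
At $x=0.1$ this gives $\sqrt{t_3}=0.46$ GeV and $\sqrt{t_4}=0.59$ GeV, compared with $\kappa=0.36$ GeV.

\section{Universality at large $b$}
\label{sec:univ}

\subsection{Classification of graphs}

We now determine the strength of the leading singularity. Call a graph \emph{triangular} if it consists of three connected parts $\gamma_1,\gamma_2,\gamma_O$, containing 1, 2 and $O$, which are joined by three lines as in one of the two $\pi N$ triangles. The active lines are attached to $\gamma_O$, and the spectator joins $\gamma_1$ to $\gamma_2$.

Because there are no self--energy insertions, the three parts are one--particle irreducible. The decomposition is then unique: cutting any part takes two lines, and one further line cannot complete the separation of the three external vertices. The parts can thus be summed independently into full vertex functions.

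\subsection{Non--triangular graphs}

Consider a graph that is not triangular, and fix $\alpha$. Let $u_-$ be the supremum of the levels below $u_O$ at which the cut is a $\pi N$ pair, with $u_-=0$ if there is none. Let $u_+$ be the infimum of such levels above $u_O$, with $u_+=R$ if there is none. The vertices with $u_-\le u\le u_+$ and the lines among them form a subgraph $K$. All cuts between $u_-$ and $u_+$ are excited.

The subgraph $K$ is connected. Current enters it through the pair just below $u_-$, or through the external leg, and leaves it in the same way at $u_+$. The two pairs share no line, since otherwise the graph would be triangular. Every component of $K$ must receive current and pass it on. A disconnected $K$ would therefore have two components, each with one incoming and one outgoing line. The one without $O$ would be a self--energy insertion, which is excluded.

This lets us improve the trial flow. Put $\zeta_l=\rho_l$ on the lines starting below $u_-$, and $\zeta_l=-\rho_l$ on those ending above $u_+$. Each $\pi N$ pair delivers opposite amounts of $\zeta$, of modulus at most 1, to its end points in $K$. Join these end points by a simple path in $K$ carrying that amount. The result is a flow $\zeta$ without sources, with $|\zeta_l|\le2$.

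Now take $d'=d^0+\epsilon\zeta$. Outside the interval $[u_-,u_+]$ one has $r=\mp(\frac12-\epsilon)\rho$, and Eq.~(\ref{key}) applies. Let $V_K$ and $\|\cdot\|_K$ denote the parts of Eqs.~(\ref{V0}) and (\ref{thomson}) from inside the interval, including the lines of $K$ with $y_l=0$. Equations~(\ref{excited}) and (\ref{mu}) give
\[
\|\rho\|_K^2\le V_K/\lambda_1^2,\qquad\|\zeta\|_K^2\le4V_K/\mu^2 .
\]
By the triangle inequality,
\begin{equation}
C\le\frac{(\frac12-\epsilon)^2}{\lambda^2}(V_0-V_K)
+\left(\frac1{2\lambda_1}+\frac{2\epsilon}\mu\right)^2V_K .
\end{equation}
The two coefficients are equal for $\epsilon=(1/\lambda-1/\lambda_1)/(2/\lambda+4/\mu)$. With this choice $C\le V_0/\kappa_1^2$, where
\begin{equation}
\kappa_1=\kappa+\frac{2\mu(\lambda_1-\lambda)}{2\lambda_1+\mu},\qquad
\kappa<\kappa_1<\lambda+\lambda_1 .
\label{kappa1}
\end{equation}
No non--triangular graph has a discontinuity below $\kappa_1^2$.

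\subsection{Triangular graphs}

In a triangular graph we first integrate over the loop momenta inside the three parts. Each part acts as a star of three non--negative resistances (Appendix~\ref{app:vertex}). The exponent becomes
\begin{equation}
V_1+V_2+V_O(t)+\textstyle\sum_l(\alpha_l+\sigma_l)D_l,\quad D_l=m_l^2-k_l^2 .
\label{star}
\end{equation}
The sum runs over the three connecting lines, and $\sigma_l$ is the sum of the two star resistances adjacent to line $l$. The terms $V_1,V_2,V_O$ are the exponents of the parts with on--shell hadron legs. The parton fraction is $x=zy$, where $y$ is the current in the active lines and $z\le1$ is fixed within $\gamma_O$.

Appendix~\ref{app:vertex} shows that $V_1,V_2\ge0$, and that
\begin{equation}
V_1+V_2+V_O(t)\ge M_\pi^2\textstyle\sum_l\sigma_l
\label{vgap}
\end{equation}
whenever $t\le\kappa_1^2$ and $z\ge z_0\equiv\kappa_1^2/(\kappa_1^2+8M_\pi^2)$. We treat the two ranges of $z$ separately.

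For $z<z_0$ we drop $V_1$ and $V_2$. What remains is the exponent of a graph in which $\gamma_1$ and $\gamma_2$ are single vertices. Its two--line cuts consist of an active line and the spectator, and have $E/G=\lambda_h^2(y)$ with $y>x/z_0$. Its other cuts are excited. This region therefore has no discontinuity for $\sqrt t<\min[\kappa(x/z_0),2\lambda_1]$. It is empty if $x\ge z_0$, in which case we set $\kappa(x/z_0)=\infty$.

For $z\ge z_0$ we write, on each connecting line,
\begin{equation}
\int_0^\infty\!d\alpha\,e^{-(\alpha+\sigma)D}
=\int_0^\infty\!dA\,e^{-AD}-\int_0^\sigma\!dA\,e^{-AD}.
\label{split}
\end{equation}
Take the first term on all three lines, and reduce the polynomial numerator modulo the $D_l$. We call the part without factors $D_l$ the \emph{principal term}. It is the one--loop triangle multiplied by the on--shell values of the three vertex parts.

Every other term has $A_l\le\sigma_l$ on at least one line. This comes either from the last integral in Eq.~(\ref{split}) or from a factor $D_l$, which cancels the propagator and sets $A_l=0$. After the remaining loop integration, Eq.~(\ref{vgap}) gives $V\ge V_\triangle+M_\pi^2A_l$.

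In the notation of Eq.~(\ref{triangle}), the extra term adds $M_\pi^2y/\bar y^2$, $M_\pi^2\xi/\bar y$ or $M_\pi^2\bar\xi/\bar y$ to the bracket. Since $y\ge x$, this is at least $(\lambda_1^2-\lambda^2)\xi$, after exchanging $\xi$ and $\bar\xi$ if necessary. Hence
\[
V\ge A\bar y^2\,\xi\bar\xi\left[\frac{\lambda^2}{\xi}+\frac{\lambda_1^2}{\bar\xi}-t\right]
\ge A\bar y^2\,\xi\bar\xi\left[(\lambda+\lambda_1)^2-t\right].
\]
By Eq.~(\ref{kappa1}), these terms have no discontinuity below $\kappa_1^2$.

\subsection{Leading spectral function}

Collecting the results, we find that only the principal terms contribute to the spectral function for
\begin{equation}
\sqrt t<\kappa_*(x)\equiv\min\left[\kappa_1(x),\,\kappa(x/z_0)\right].
\label{kstar}
\end{equation}
One has $\kappa_*>\kappa$ for all $0<x<1$, and $\kappa_*$ is the same for all graphs. The bounds are continuous in $x$. Smearing in $x$, and smoothing the division at $z_0$, therefore cost an arbitrarily small part of the gap.

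The on--shell parts $\gamma_1$ and $\gamma_2$ sum to the physical coupling $g_{\pi NN}$. The parts $\gamma_O$ sum to the on--shell GPDs of the active hadron. These have no discontinuity for $z\ge z_0$ and $t\le\kappa_1^2$, because $V_O>0$ there. In the interval (\ref{kstar}) the spectral function is thus that of the two one--loop triangles, convoluted with the pion and nucleon GPDs at the same $t$. The nucleon triangle is the leading one for $x>1/2$.

For $x<1/2$ and $\sqrt t<\min(\kappa_*,2\lambda_N)$ only the pion triangle is present. For the proton, with Appendix~\ref{app:loop},
\begin{align}
{\rm Im}\,H_f(x,t)&=\int_x^{y_t}\frac{dy}y\,S(y,t)\,h_f(x/y,t),\label{univ}\\
S(y,t)&=\frac{3g_{\pi NN}^2}{16\pi}\,\frac y{\bar y}\,
\frac{\bar yt-2M_\pi^2}{\sqrt{t\,[t-4\lambda_\pi^2(y)]}},\label{S}
\end{align}
where $h_f=\frac23H_{f/\pi^+}+\frac13H_{f/\pi^0}$ and $4\lambda_\pi^2(y_t)=t$. The integral is zero if $y_t<x$. Equation~(\ref{univ}) receives no corrections at any order.

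We have not optimized $\kappa_*$. The gap that it guarantees is small, about 2 MeV at $x=0.1$. The specific corrections we can locate lie much higher. At this $x$, three--pion exchange starts at or above $\sqrt t=0.46$ GeV by Eq.~(\ref{tj}), and the triangle with a spectator of mass $M_N+M_\pi$ starts at 0.52 GeV.

\section{Large--distance component of the nucleon sea}
\label{sec:sea}

\subsection{Large--$b$ asymptotics}

We now apply these results to the full matrix elements, under the hypothesis stated in the Introduction. We take $x<1/2$ and assume that Eq.~(\ref{spectral}) holds pointwise in $x$.

The impact parameter densities in the pion are non--negative \cite{Burkardt}. At timelike $t$ below the first singularity, the pion GPD is their integral with weight $I_0(\sqrt t\,b)\ge1$. Hence
\begin{equation}
h_f(z,t)\ge h_f(z,0)\ge0 .
\end{equation}
The kernel $S$ is positive as well. Neglecting the $t$--dependence of the pion GPD, as was done in Refs.~\cite{SW04,SW09}, therefore gives a lower bound on the leading spectral function. Also, the leading tail cannot cancel. If $h_f(z,0)$ does not vanish identically near $z=1$, then
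\begin{equation}
\lim_{b\to\infty}b^{-1}\ln f(x,b)=-\kappa(x).
\end{equation}

To obtain the prefactor, suppose that $h_f(z,t)\simeq c_f(t)(1-z)^{\beta_f}$ for $z\to1$, uniformly near $t=\kappa^2$ and with continuous $c_f$. Insert Eq.~(\ref{univ}) in Eq.~(\ref{spectral}). The $t$--integral is dominated by its threshold and gives the one--loop tail of Ref.~\cite{SW04},
\begin{equation}
f_{\pi N}(y,b)\simeq\frac{3g_{\pi NN}^2}{16\pi^2}\,\frac y{\bar y}
\left(M_\pi^2+\frac{2y^2M_N^2}{\bar y}\right)\frac{e^{-\kappa(y)b}}{\kappa(y)b}.
\label{fpi}
\end{equation}
The $y$--integral is dominated by $y-x\sim1/(\kappa'b)$, where $\kappa'=d\kappa/dx$. Expanding around $y=x$ we find
\begin{equation}
f(x,b)\simeq\frac{\Gamma(\beta_f+1)\,c_f(\kappa^2)}{(x\kappa'b)^{\beta_f+1}}\;f_{\pi N}(x,b).
\label{asym}
\end{equation}
The transverse size of the pion is expected to vanish for $z\to1$ \cite{largex}. In that case $c_f$ is independent of $t$, and the convolution formula of Ref.~\cite{SW09} with the ordinary pion densities is asymptotically exact.

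\subsection{Flavor composition}

Put $h_+=H_{u/\pi^+}$ and $h_-=H_{d/\pi^+}$. Isospin and charge conjugation give
\begin{equation}
h_u=h_{\bar d}=\frac{5h_++h_-}6,\quad h_d=h_{\bar u}=\frac{h_++5h_-}6,
\end{equation}
and $h_s=h_{\bar s}$. We draw the following conclusions.
\begin{itemize}
\item[(a)] The relations $u=\bar d$, $d=\bar u$ and $s=\bar s$ hold in the periphery up to exponentially small corrections. Kaon--hyperon configurations are excited and do not enter the leading tail.
\item[(b)] Since $h_\pm\ge0$, every limiting value of $\bar d/\bar u$ lies between $1/5$ and 5. If $h_-/h_+\to0$ for $z\to1$, then
\begin{equation}
\lim_{b\to\infty}\bar d(x,b)/\bar u(x,b)=5 .
\end{equation}
This isospin ratio is familiar from the one--pion model \cite{Sullivan}. Here it is an exact limit, unchanged by $\Delta$ excitation or multi--pion states.
\item[(c)] By Eq.~(\ref{asym}) the ratio of gluons to light quarks behaves as $b^{\beta_q-\beta_g}$. If the gluons in the pion are softer than its valence quarks, the far periphery is dominated by quarks at every $x<1/2$.
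\end{itemize}

\section{Summary and outlook}
\label{sec:summary}

The transverse periphery of the nucleon can be analyzed at fixed $x$ without a loop expansion or a chiral power counting. Our results hold to all orders in hadronic graphs.
\begin{itemize}
\item[(a)] The $t$--channel cut of the GPDs starts no lower than $\kappa^2(x)$, Eq.~(\ref{kappa}). The bound is attained by the pion triangle for $x\le1/2$ and by the nucleon triangle for $x\ge1/2$.
\item[(b)] Exchanges of three or more hadrons obey the further bound of Eq.~(\ref{tj}).
\item[(c)] Below $\kappa_*^2(x)$ the spectral function is fixed by $g_{\pi NN}$ and on--shell GPDs. This proves the universality of the pion cloud in the large--$b$ limit and extends it to all $x<1/2$.
\item[(d)] For $x<1/2$ the asymptotic densities are given by Eq.~(\ref{asym}), in terms of the end--point behavior of the pion's parton distributions.
\end{itemize}

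These statements concern the spectral function near its threshold and the limit $b\to\infty$. They do not revise the estimates of Ref.~\cite{SW09} for densities integrated over $b>0.55$ fm, where higher singularities matter. For $x>1/2$ we have expressed the leading tail through the nucleon GPDs, but have not shown that its coefficient is nonzero in QCD.

The natural next step is to find the optimal value of $\kappa_*$, which would help to decide at what distances the leading term becomes accurate. Meanwhile Eq.~(\ref{spectral}) can be imposed directly on GPD parametrizations and on the $t$--dependence extracted from lattice calculations, since its threshold involves only $M_\pi$ and $M_N$.

\appendix

\section{Bounds on the vertex parts}
\label{app:vertex}

The exponent of a three--point graph is linear in the three external invariants. We write it as $U-\sigma q^2-\sigma'q'^2-\sigma''q''^2$, with $U=\sum\alpha_lm_l^2$. Comparison with Eq.~(\ref{V}) identifies $\sigma+\sigma'$ with $R$ and $\sigma''$ with $C$. Applying Eq.~(\ref{thomson}) to each leg in turn shows that all three coefficients are non--negative.

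For $\gamma_1$, let $\sigma,\sigma'$ belong to the nucleon legs and $\sigma''$ to the pion leg. Every cut between the nucleon legs has total mass at least $M_N+M_\pi$. Equation~(\ref{level}) then gives
\begin{equation}
U\ge(M_N+M_\pi)^2(\sigma+\sigma').
\label{A1}
\end{equation}

A second bound follows from the classical argument for the two--pion threshold \cite{Nambu,Symanzik}. Choose orthogonal Euclidean vectors with $P^2=M_N^2-M_\pi^2$ and $\Delta^2=4M_\pi^2$. Take a simple baryon path between the nucleon legs. Since $\gamma_1$ is irreducible, Menger's theorem provides two paths without common lines from the pion leg to the baryon path, each ending where it first meets it. Send $\Delta/2$ along each. The baryon path then carries $P-\Delta/2$, $P$ and $P+\Delta/2$ in turn, and $k_l^2\le m_l^2$ on every line. By Thomson's principle,
\begin{equation}
U\ge M_N^2(\sigma+\sigma')+4M_\pi^2\sigma''.
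\label{A2}
\end{equation}
Averaging Eqs.~(\ref{A1}) and (\ref{A2}) and subtracting the on--shell terms gives
\begin{equation}
V_1\ge M_\pi^2(\sigma+\sigma'+\sigma'').
\label{A3}
\end{equation}
The same average gives $V_1\ge UM_\pi/(M_N+M_\pi)$, which ensures convergence at large $\alpha$. Identical bounds hold for $V_2$.

For $\gamma_O$ we repeat the construction of Sec.~\ref{sec:graphs}, with the active hadron as the target and $z$ in place of $x$. Every cut has $E\ge(M_h+M_\pi)^2-M_h^2\ge3M_\pi^2$ and $G\le(1-z)/z$. With $\sigma,\sigma'$ belonging to the active legs, we obtain for $t\ge0$
\begin{equation}
V_O(t)\ge(\sigma+\sigma')\left[3M_\pi^2-t\,\frac{1-z}{4z}\right].
\end{equation}
The bracket is at least $M_\pi^2$ for $z\ge z_0$ and $t\le\kappa_1^2$, and $V_O$ only increases for $t<0$. Together with Eq.~(\ref{A3}) this proves Eq.~(\ref{vgap}).

\section{One--loop spectral function}
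\label{app:loop}

The pion triangle, summed over pion charges, is \cite{SW04,SW09}
\[
H_{\pi N}=\frac{3g_{\pi NN}^2\,y}{8\pi\bar y}\int\!\frac{d^2k_\perp}{(2\pi)^2}\,
\frac{\bar yt-t_1-t_2}{(M_\pi^2-t_1)(M_\pi^2-t_2)},
\]
where the pion virtualities are given by
\[
M_\pi^2-t_{1,2}=(k_\perp\mp\bar y\Delta_\perp/2)^2/\bar y+\bar y\lambda_\pi^2(y).
\]
Terms in which a denominator cancels are independent of $t$. We may therefore set $t_{1,2}=M_\pi^2$ in the numerator. Combining the denominators gives, up to a constant,
\[
H_{\pi N}=\frac{3g_{\pi NN}^2}{32\pi^2}\,\frac y{\bar y}\,(\bar yt-2M_\pi^2)
\int_0^1\frac{d\xi}{\lambda_\pi^2-t\xi\bar\xi}.
\]
For $t>4\lambda_\pi^2$ the imaginary part of the integral is $2\pi[t(t-4\lambda_\pi^2)]^{-1/2}$, which yields Eq.~(\ref{S}).

\end{document}
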